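\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sel}{\mathcal{P}}
\newcommand{\Susp}{\mathsf{Susp}}
\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\pen}{\mathsf{pen}}
\newcommand{\eps}{\varepsilon}

\title{From Local to Global Equilibria\\ in Multi-Player Concurrent Graph Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

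\begin{document}
\maketitle

\begin{abstract}
A concurrent two-player win/lose game with Borel objective and no chance moves is known to be determined as soon as each of its local interactions is a determined game form. With more players and unrelated objectives a new obstacle appears: the players see where the game goes but not who sent it there, so a deviator cannot be singled out for punishment.

We show that the passage from local to global survives. A game form is \emph{Nash-solvable} if every one-shot game played on it has a deterministic Nash equilibrium. We prove that a graph game whose local interactions are all Nash-solvable has a deterministic $\eps$-equilibrium for every $\eps>0$. This holds for any finite number of players, arbitrary sets of states and actions, stochastic Nature and bounded Borel payoffs, and the players need to observe only the outcomes of the local interactions. Without Nature and with finitely many payoff values, the equilibrium is exact. No other game form has this property.

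Two counterexamples show that the weaker kinds of observation that suffice in the zero-sum theory do not suffice here.
\end{abstract}

\section{Introduction}

We study games of infinite duration that finitely many players play on a possibly infinite graph. At each state the players pick actions simultaneously, and a table, the \emph{local interaction} of that state, says where the game goes next. Figure~\ref{fig:forms} shows three such tables. Suppose first that the game stops after one round, and that each entry is won either by the row player or by the column player. In $\F_1$, if they win $x$ and $y$ respectively, nobody can force a win. In $\F_2$ somebody can always force a win, and the table is called \emph{determined}.

Bordais, Bouyer and Le Roux~\cite{BBL21} showed that this one-round property governs the infinite game. A two-player win/lose game with determined local interactions is determined exactly when the turn-based game obtained by letting one player move first is. By Martin's theorem~\cite{Mar75}, this gives winning strategies for all Borel objectives in the absence of chance. A transfer of this kind also appears for bidding games in~\cite{AAH21}, and the zero-sum theory is developed further in~\cite{Bor23,BBL24}. Still for two players and without chance, a theorem of Le Roux~\cite{LR14} turns such determinacy results into Nash equilibria.

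\begin{figure}[htb]
\[
\F_1=\begin{bmatrix}x&y\\y&x\end{bmatrix}\qquad\qquad
\F_2=\begin{bmatrix}w&w\\x&y\end{bmatrix}\qquad\qquad
\F_3=\begin{bmatrix}q_0&q_1\\q_1&q_1\end{bmatrix}
\]
\caption{The game forms $\F_2$ and $\F_3$ are determined, and $\F_1$ is not.}
\label{fig:forms}
\end{figure}

Now take three players. Players 1 and 2 alternately decide whether to stay in a loop or to leave it for a state $q_1$. If they stay forever, each gets $1$. In $q_1$, Player 3, who is indifferent, gives $2$ to one of them and $0$ to the other. Staying forever is an equilibrium play, because Player 3 can give $0$ to whoever leaves. More generally, punishing the deviator yields deterministic $\eps$-equilibria in turn-based games with Borel payoffs, as observed by Mertens and Neyman~\cite{Mer87}; see~\cite{CMJ04} for games with chance moves. The same idea works in concurrent games whose actions are public. It is used for deterministic equilibria in bidding games~\cite{AM26}, for correlated equilibria with Borel payoffs~\cite{FS22}, and for average payoffs with observable mixed actions~\cite{Ney26}.

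In the model of~\cite{BBL21}, however, actions are not public. Let Players 1 and 2 decide simultaneously in a state $q_0$, through the table $\F_3$. When the game reaches $q_1$, Player 3 does not know who left. Whichever player she would reward has a reason to leave, so staying forever is no longer an equilibrium play. Thus making the players move in turn changes the equilibria, and it is not enough that each player can be punished separately. The suspect game of Bouyer, Brenguier, Markey and Ummels~\cite{BBMU15} decides whether an equilibrium exists in finite games of this kind, but it does not say which tables guarantee one. Determinacy is not the answer: from three players on, it is neither necessary nor sufficient even in one round~\cite{Gur89}.

\paragraph{Our contribution.}
A game form is \emph{Nash-solvable}~\cite{Gur75,Gur89} if it has a deterministic Nash equilibrium however the players value its outcomes. We prove that this obviously necessary condition is sufficient, for any finite number of players.
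\begin{enumerate}
\item Every game with Nash-solvable local interactions, stochastic Nature and bounded Borel payoffs has a deterministic $\eps$-equilibrium for all $\eps>0$ (Theorem~\ref{thm:main}). The strategies see the states and the outcomes of the local interactions, but no action.
\item Without Nature, seeing the states is enough. The equilibrium is exact if the payoffs take finitely many values, and it uses finite memory if moreover the arena is finite and the payoffs are $\omega$-regular (Corollary~\ref{cor:det}).
\item A set of game forms yields only games with such equilibria if and only if all its members are Nash-solvable (Theorem~\ref{thm:char}).
\end{enumerate}
For two players, Nash-solvable and determined are the same thing. So these statements extend the existence results for Borel objectives in~\cite{BBL21} from two opposed players to arbitrary players and payoffs. To our knowledge they are new already for three players with win/lose objectives and no Nature.

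One would like the strategies to see as little as they do in~\cite{BBL21}. We show that this is impossible. With Nature, strategies that see only the states fail in a two-player game with six states (Theorem~\ref{thm:hidden}). Without Nature, strategies that see only the colors and the current state fail in a turn-based three-player game (Theorem~\ref{thm:color}).

The proof rests on a selection property of Nash-solvable game forms (Lemma~\ref{lem:key}), which replaces individual punishments. To reach all Borel payoffs we use an auxiliary game in the style of Martin~\cite{Mar98} and Maitra and Sudderth~\cite{MS98}. Ours is played with vectors instead of numbers, and it tracks suspects as in~\cite{BBMU15}. Working with sets of continuation vectors goes back to~\cite{APS90}, and restarting the auxiliary game is an idea from~\cite{AFPS22,FS22}. The main technical work is to extract from the vector game a family of functions that has the properties Martin obtains in dimension one (Proposition~\ref{prop:guide}).

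\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:forms} treats game forms, and Section~\ref{sec:arenas} defines graph games. Section~\ref{sec:main} states the main theorem and builds the equilibrium. Section~\ref{sec:appl} gives the consequences and the counterexamples. Proofs that are not in the text are in the appendices.

\section{Preliminaries}\label{sec:prelim}

The set of players is $N=\{1,\dots,n\}$. Vectors are compared coordinatewise, $\one=(1,\dots,1)$, and $\|\cdot\|$ is the Euclidean norm. For a vector $t$ and $S\subseteq N$, the vector $t|_S$ agrees with $t$ on $S$ and equals $+\infty$ elsewhere. We write $\Dist(X)$ for the probability distributions on $X$ with countable support.

A function $g:\R^n\to\R$ is a \emph{gauge} if
\[
g(t)\ \ge\ g(s)+\min_{i\in N}(s_i-t_i)\qquad\text{for all }s,t\in\R^n.
\]
A gauge is non-increasing, is $1$-Lipschitz for the maximum norm, and satisfies $g(t+r\one)=g(t)-r$. The maximum of finitely many gauges is a gauge.

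Sets of infinite sequences carry the product of the discrete topologies. We use Borel determinacy in the following form~\cite{Mar75}, \cite[Theorem~20.5]{Kec95}: in a two-player turn-based game with perfect information, arbitrary non-empty sets of legal moves and a Borel winning set, one of the players has a winning strategy. We also use standard facts on martingales, in particular L\'evy's theorem that conditional expectations of a bounded Borel function given longer and longer prefixes converge to it almost surely.

\section{Game Forms and One-Shot Games}\label{sec:forms}

\begin{definition}[Game form, suspects]
A \emph{game form} is a tuple $\F=\langle (A_i)_{i\in N},O,\varrho\rangle$, where the $A_i$ are non-empty sets of actions and $\varrho$ maps $\prod_i A_i$ onto the set $O$ of outcomes. The \emph{suspects} of an outcome $o$ under an action profile $a$ are
\[
\Susp(a,o)=\{i\in N\mid \varrho(a_i',a_{-i})=o\text{ for some }a_i'\in A_i\}.
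\]
In particular $\Susp(a,\varrho(a))=N$.
\end{definition}

\begin{definition}[Support, Nash-solvability]
A \emph{valuation} is a map $\ell:O\to\R^n$. A pair $(a,\ell)$ \emph{supports} a vector $s\in\R^n$ if $\ell_i(o)\le s_i$ for all $o\in O$ and all $i\in\Susp(a,o)$. The profile $a$ is a \emph{Nash equilibrium} for $\ell$ if $(a,\ell)$ supports $\ell(\varrho(a))$. The game form is \emph{Nash-solvable} if every valuation with finite range has a Nash equilibrium.
\end{definition}

Game forms in which a single player decides are Nash-solvable. So are those given by a turn-based game on a finite acyclic graph with outcomes at the sinks, by backward induction. In the latter an outcome may well have several suspects, as in $\F_3$. Merging outcomes preserves Nash-solvability, since a valuation of the merged outcomes is also a valuation of the original ones.

A two-player game form is \emph{determined} if, for each set of outcomes, either Player~1 has an action that forces an outcome in the set or Player~2 has one that forces an outcome outside it. This is equivalent to Nash-solvability, by~\cite{Gur75} for finite game forms and by~\cite{LR14} in general.

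In a graph game, what follows an outcome $o$ is not one payoff vector. It is a set $L_o$ of vectors to which the players can hold one another, and this set usually has no least element. The next lemma picks an outcome before any vector is chosen. It is the only step of the proof of the main theorem that uses Nash-solvability.

\begin{lemma}[Dominant outcome]\label{lem:key}
Let $\F$ be Nash-solvable, let $\theta>0$, and let $(L_o)_{o\in O}$ be non-empty subsets of a common bounded subset of $\R^n$. There is an outcome $o^*$ with the following property. For every $s\in L_{o^*}$ there are a profile $a$ with $\varrho(a)=o^*$ and a valuation $\ell$ with $\ell(o)\in L_o$ for all $o$, such that $(a,\ell)$ supports $s+\theta\one$.
\end{lemma}

\begin{proof}
Otherwise, for each outcome $o$ choose $\ell(o)\in L_o$ witnessing that $o$ lacks the property. Round the coordinates of $\ell$ down to multiples of $\theta$. The result has finite range, so it has a Nash equilibrium $a$. Then $(a,\ell)$ supports $\ell(\varrho(a))+\theta\one$, which contradicts the choice of $\ell(\varrho(a))$.
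\end{proof}

\section{Arenas, Games, and Strategies}\label{sec:arenas}

As in~\cite{BBL21}, the outcome of a local interaction is a Nature state, from which the next state is drawn.

\begin{definition}[Arena]
An \emph{arena} $\C$ consists of a set $Q$ of states, an initial state $q_0$, a set $D$ of Nature states, a map $\dist:D\to\Dist(Q)$, and for each $q\in Q$ a game form $\F_q$ whose outcomes belong to $D$. We call $\F_q$ the \emph{local interaction} at $q$. The arena is \emph{locally Nash-solvable} if every $\F_q$ is Nash-solvable, and \emph{deterministic} if every $\dist(d)$ is a Dirac distribution.
\end{definition}

A \emph{play} is a sequence $q_0d_0q_1d_1\cdots$ in which $d_k$ is an outcome of $\F_{q_k}$ and $\dist(d_k)(q_{k+1})>0$. A \emph{history} $h$ is a non-empty finite prefix of a play, and $|h|$ is its number of steps, so that $|q_0|=0$. If $h$ ends in a state $q$, it is a \emph{player history}, and its children are the $ho$ with $o$ an outcome of $\F_q$. If $h$ ends in a Nature state $d$, it is a \emph{Nature history}. We then write $p_h=\dist(d)$, and the children of $h$ are the $hq$ with $p_h(q)>0$. Sums over $q$ range over these children.

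A \emph{game} is a pair $\langle\C,f\rangle$, where $f$ is a Borel map from plays to $[0,1]^n$. Bounded payoffs reduce to this case by rescaling.

\begin{definition}[Strategies]
A \emph{strategy} of Player $i$ maps each player history to a distribution over her actions in the current local interaction. It is \emph{deterministic} if all these distributions are Dirac. It is a \emph{state strategy} if it depends only on the sequence of states. Given a coloring of $Q\times Q$, a \emph{color strategy} is a deterministic strategy that depends only on the current state and on the sequence of colors of the pairs $(q_k,q_{k+1})$ seen so far.
\end{definition}

The last two notions are those of~\cite{BBL21}. No strategy sees the actions played. A strategy profile $\sigma$ and a history $h$ induce a probability measure $\Prob^\sigma_h$ on the plays extending $h$, with expectation $\E^\sigma_h$. Only countably many histories have positive probability, so no measurability issue arises.

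\begin{definition}[Equilibrium]
A profile $\sigma$ is an \emph{$\eps$-equilibrium after $h$} if
$\E_h^{\sigma_i',\sigma_{-i}}[f_i]\le\E^\sigma_h[f_i]+\eps$
for every player $i$ and every strategy $\sigma_i'$, deterministic or not. We omit ``after $h$'' when $h=q_0$, and speak of a \emph{Nash equilibrium} when $\eps=0$.
\end{definition}

\section{Claims, Guides, and the Construction of an Equilibrium}\label{sec:main}

The goal of this section is the following result.

\begin{theorem}\label{thm:main}
Let $\langle\C,f\rangle$ be a game on a locally Nash-solvable arena, and let $\eps>0$. There is a profile of deterministic strategies that is an $\eps$-equilibrium after every history it reaches with positive probability.
\end{theorem}

We first describe the joint punishments that are available after each history. We then perturb this description so that it also controls infinite plays, and finally we follow dominant outcomes. Throughout, we assume $\eps\le1$ and set
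\[
\gamma=\frac{\eps}{2n+10},\qquad \eta=\gamma^3,\qquad e_k=2^{-k-1}\eta\quad(k\ge0),\qquad\text{so that }\sum_k e_k=\eta .
\]

\subsection{The Claim Game}

A \emph{claim} is a vector $\tau\in[-1,+\infty]^n$, read as ``no player $i$ can get more than $\tau_i$''. Its \emph{domain} is the set of its finite coordinates.

\begin{definition}[Claim game]
The turn-based game $\Gamma(h,\tau)$ is played by Eve and Adam on configurations made of a history and a claim, starting from $(h,\tau)$. A round from $(h',\tau')$ goes as follows.
\begin{itemize}
\item If $h'$ is a player history, Eve picks an action profile $a$ and Adam picks an outcome $o$. The next configuration is $(h'o,\ \tau'|_{\Susp(a,o)})$.
\item If $h'$ is a Nature history, Eve picks claims $(\tau^q)_q$ with $\sum_q p_{h'}(q)\,\tau^q\le\tau'$, and Adam picks $q$ with $p_{h'}(q)>0$. The next configuration is $(h'q,\tau^q)$.
\end{itemize}
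An infinite run yields a play $\pi$ and claims $\tau^{(0)},\tau^{(1)},\dots$. Eve wins it if $f_i(\pi)\le\limsup_k\tau^{(k)}_i$ for all $i\in N$. The claim $\tau$ is \emph{secure at $h$} if Eve has a winning strategy in $\Gamma(h,\tau)$.
\end{definition}

We record three immediate facts.
\begin{itemize}
\item Every claim $\tau\ge\one$ is secure, since Eve can repeat her claim at Nature histories. A claim above a secure claim is secure, since the same moves remain legal.
\item A claim is secure if Eve has a move after which all possible claims are secure.
\item The winning set is Borel. So if $\tau$ is insecure at $h$, Adam has a winning strategy, and every claim reached along a run consistent with it is insecure at the corresponding history.
\end{itemize}

\begin{lemma}[Proof in Appendix~\ref{app:claims}]\label{lem:sound}
If $\tau$ is secure at $h$, there is a deterministic profile $\sigma$ such that $\E_h^{\sigma_i',\sigma_{-i}}[f_i]\le\tau_i$ for every player $i$ and every strategy $\sigma_i'$.
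\end{lemma}

For $\emptyset\ne S\subseteq N$ and $t\in\R^n$, we measure how far $t$ is from being secure by
\[
\varphi^S_h(t)=\inf\{r\in\R\mid (t+r\one)|_S\text{ is a secure claim at }h\},
\qquad
\psi_h(t)=\max_{\emptyset\ne S\subseteq N}\bigl(\varphi^S_h(t)-\eta|S|\bigr).
\]
The function $\varphi^S_h$ depends only on the coordinates in $S$, so we also apply it to claims with domain $S$. The term $\eta|S|$ gives a small bonus each time the set of suspects shrinks.

\begin{lemma}[Proof in Appendix~\ref{app:claims}]\label{lem:phi}
Let $h$ be a history and $\emptyset\ne S\subseteq N$.
\begin{enumerate}
\item[(a)] We have $-\min_{i\in S}t_i\le\varphi^S_h(t)\le1-\min_{i\in S}t_i$ and $\varphi^S_h(t)\ge\varphi^S_h(s)+\min_{i\in S}(s_i-t_i)$. In particular $\varphi^S_h$ and $\psi_h$ are gauges.
\item[(b)] If $\varphi^S_h(t)<0$, then $t|_S$ is a secure claim at $h$.
\item[(c)] If $h$ is a player history, $(a,\ell)$ supports $s$, and $\psi_{ho}(\ell(o))\le r$ for all $o$, then $\psi_h(s)\le r$.
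\item[(d)] If $h$ is a Nature history and $t=\sum_q p_h(q)t^q$ with all $t^q\in[0,1]^n$, then $\psi_h(t)\le\sum_q p_h(q)\psi_{hq}(t^q)$.
\end{enumerate}
\end{lemma}

\subsection{Guides}

By Lemma~\ref{lem:key} and Lemma~\ref{lem:phi}(c), each player history has a child at which $\psi$ is essentially no smaller on the whole of $[0,1]^n$. Following such children does not give an equilibrium. For instance, a player who wins by eventually leaving a loop loses nothing by staying one more round, and yet she must not stay forever. We therefore lower $\psi$ slightly, so as to penalize this kind of delay.

\begin{definition}[Guide]
A \emph{guide} from a history $h_0$ is a family of gauges $g_h$, indexed by the histories $h$ extending $h_0$, with the following properties.
\begin{enumerate}
\item[(G1)] We have $\psi_h-\eta\le g_h\le\psi_h$ for all $h$, and $g_{h_0}\ge\psi_{h_0}-e_{|h_0|}$ on $[0,1]^n$.
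\item[(G2)] If $h$ is a player history, $(a,\ell)$ supports $s$, and $g_{ho}(\ell(o))\le0$ for all $o$, then $g_h(s)\le e_{|h|}$.
\item[(G3)] If $h$ is a Nature history and $t=\sum_q p_h(q)t^q$ with all $t^q\in[0,1]^n$, then
\[
g_h(t)\le\sum_q p_h(q)\bigl(g_{hq}(t^q)+\gamma\|t^q-t\|^2\bigr)+e_{|h|}.
\]
\item[(G4)] For each play $\pi$ extending $h_0$, all but finitely many prefixes $h$ of $\pi$ satisfy
\[
g_h(f(\pi))\le\max\bigl(4\gamma,\ \psi_h(f(\pi))-\eta\bigr).
\]
\end{enumerate}
\end{definition}

\begin{proposition}[Proof in Appendix~\ref{app:guide}]\label{prop:guide}
In every game, there is a guide from every history.
\end{proposition}

The guide is read off Adam's winning strategies against finitely many insecure claims. In dimension one, Martin follows a single best run of the auxiliary game above each history. With vectors there are many incomparable runs, and they may keep replacing one another along a play. We charge a run for drifting away from its initial claim and for losing suspects. Runs that do either fall below the floor $\psi_h-\eta$, and the others stay close enough together for K\"onig's lemma to give (G4). The price is the quadratic term in (G3), which is harmless because the variances of the increments of a bounded martingale have a bounded sum.

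\subsection{The Equilibrium}\label{sec:equilibrium}

We define by induction a tree of \emph{main} histories, along which a current guide is handed down. For a main history $h$, we write $g^-_h$ for the gauge at $h$ of the guide that $h$ receives, and $g^+_h$ for the gauge at $h$ of the guide that $h$ passes to its children. The history $q_0$ is main, and it receives a guide from $q_0$. At a main history $h$ we do two things.
\begin{enumerate}
\item If $g^-_h(t)=\psi_h(t)-\eta$ for some $t\in[0,1]^n$, we \emph{restart}: $h$ passes on a new guide from $h$. Otherwise it passes on the guide it received. Let $g$ be the guide passed on.
\item If $h$ is a Nature history, all its children are main. If $h$ is a player history, we apply Lemma~\ref{lem:key} to its local interaction, with $\theta=e_{|h|}$ and
\[
L_o=\{t+g_{ho}(t)\one\mid t\in[0,1]^n\}.
\]
This gives an outcome $o_h$, and $ho_h$ is the only main child of $h$.
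\end{enumerate}
The sets $L_o$ are uniformly bounded, because (G1) and Lemma~\ref{lem:phi}(a) give $|g_{h'}|\le2$ on $[0,1]^n$ for every gauge of every guide. Also, $g_{ho}$ vanishes on $L_o$.

Let $\Prob^*$ be the law of the play when the outcome is $o_h$ at each main player history $h$. The main histories are exactly those of positive probability. For each of them let $u(h)=\E^*[f\mid h]$. The next lemma says that this vector is almost secure.

\begin{lemma}[Proof in Appendix~\ref{app:main}]\label{lem:main}
There are $\Prob^*$-almost surely finitely many restarts, and $g^-_h(u(h))\le(n+7)\gamma$ for every main history $h$.
\end{lemma}

Only now, knowing $u$, do we choose the actions and the punishments.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h$ be a main player history and $g$ the guide it passes on. Since $u(h)=u(ho_h)$, the vector $s=u(h)+g_{ho_h}(u(h))\one$ belongs to $L_{o_h}$, and Lemma~\ref{lem:main} gives $s\le u(h)+(n+7)\gamma\one$. By the choice of $o_h$, some pair $(a_h,\ell)$ supports $s+e_{|h|}\one$, where $a_h$ has outcome $o_h$ and $\ell(o)\in L_o$ for all $o$.

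Let $o\ne o_h$. As $g_{ho}(\ell(o))=0$, property (G1) gives $\varphi^N_{ho}(\ell(o))\le(n+1)\eta$. So $\ell(o)+(n+2)\eta\one$ is secure at $ho$, and Lemma~\ref{lem:sound} provides a deterministic profile $\sigma^{h,o}$. Against it, after $ho$, each player $i\in\Susp(a_h,o)$ gets at most
\begin{equation}\label{eq:punish}
\ell_i(o)+(n+2)\eta\ \le\ u_i(h)+(n+7)\gamma+e_{|h|}+(n+2)\eta\ \le\ u_i(h)+\eps .
\end{equation}
Every history that is not main extends exactly one such $ho$. Let $\sigma$ play $a_h$ at each main player history $h$, and follow $\sigma^{h,o}$ from $ho$ on. Then $\Prob^\sigma_{q_0}=\Prob^*$.

Fix a main history $h$, a player $i$ and a strategy $\sigma_i'$, and write $\Prob'=\Prob_h^{\sigma_i',\sigma_{-i}}$. For $k\ge|h|$, let $M_k$ be the value of $u_i$ at the longest main prefix of the play that has at most $k$ steps. The process $M$ is unchanged by the step after a main player history, whatever the outcome, and it is constant once the play has left the main tree. At a main Nature history, $u_i$ is the average of its values at the children. So $M$ is a bounded $\Prob'$-martingale, and its limit satisfies $\E'[M_\infty]=u_i(h)$.

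Each main extension of $h$ is at most as likely under $\Prob'$ as under $\Prob^*(\cdot\mid h)$. Hence the restriction of $\Prob'$ to the plays that remain main is dominated by $\Prob^*(\cdot\mid h)$. By L\'evy's theorem, $f_i=M_\infty$ holds $\Prob'$-almost surely on these plays. If instead the play leaves the main tree through some $h'o$ of positive probability, then $i\in\Susp(a_{h'},o)$ and $M_\infty=u_i(h')$. By~\eqref{eq:punish}, $\E'[f_i\mid h'o]\le u_i(h')+\eps$. Altogether $\E'[f_i]\le u_i(h)+\eps=\E^\sigma_h[f_i]+\eps$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Games without Nature}

In a deterministic arena the Nature states carry no useful information, and Theorem~\ref{thm:main} takes the following form.

\begin{corollary}[Proof in Appendix~\ref{app:cor}]\label{cor:det}
Let $\C$ be deterministic and locally Nash-solvable, and let $f$ depend only on the sequence of states.
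\begin{enumerate}
\item For all $\eps>0$, there is an $\eps$-equilibrium in deterministic state strategies.
\item If $f$ has finite range, there is a Nash equilibrium in deterministic state strategies.
\item If moreover there are finitely many states and actions and each level set of $f$ is $\omega$-regular, these strategies can be computed by a finite automaton reading the states.
\end{enumerate}
\end{corollary}

In a two-player win/lose game, the winner's strategy in a deterministic Nash equilibrium is a winning strategy. So the second item contains the Borel determinacy of locally determined games, with state strategies.

An arena is \emph{built on} a set $\mathcal I$ of game forms if each local interaction comes from a member of $\mathcal I$ by renaming, and possibly merging, outcomes.

\begin{theorem}[Proof in Appendix~\ref{app:cor}]\label{thm:char}
For a set $\mathcal I$ of $n$-player game forms, the following are equivalent.
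\begin{enumerate}
\item Every member of $\mathcal I$ is Nash-solvable.
\item Every game built on $\mathcal I$ has a deterministic $\eps$-equilibrium for all $\eps>0$.
\item Every game built on $\mathcal I$ whose arena is deterministic and whose payoff has finite range has a deterministic Nash equilibrium.
\end{enumerate}
\end{theorem}

\paragraph{Colors and memory.}
The transfer of~\cite{BBL21} also produces color strategies, and positional ones when the turn-based game has them. Positional equilibria are known to fail for three players, even in turn-based games~\cite{BGMOV18}. Color strategies fail too.

\begin{theorem}[Proof in Appendix~\ref{app:color}]\label{thm:color}
There is a deterministic turn-based three-player game, with countably many states and actions and four colors, whose payoff has finite range and depends only on the colors, and which has no Nash equilibrium in color strategies.
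\end{theorem}

\subsection{Games with Nature}

For two players, Theorem~\ref{thm:main} applies to exactly the arenas of~\cite{BBL21}.

\begin{corollary}\label{cor:two}
Every two-player game whose local interactions are determined has a deterministic $\eps$-equilibrium for all $\eps>0$.
\end{corollary}

These strategies see the Nature states. In the zero-sum case there is no need to see them, because a player who secures the value does not care what her opponent has tried. With unrelated payoffs this is no longer so, even for the simplest concurrent determined game form.

\begin{theorem}[Proof in Appendix~\ref{app:hidden}]\label{thm:hidden}
There is a two-player game with four absorbing states and two other states, both with local interaction $\F_2$ up to exchanging the players, whose payoff depends only on the absorbing state reached, if any, and which has no $10^{-12}$-equilibrium in deterministic state strategies.
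\end{theorem}

\begin{remark}
The conclusion of Theorem~\ref{thm:main} cannot hold after all histories, since deterministic subgame-perfect $\eps$-equilibria may fail to exist in turn-based two-player games~\cite{SV03}.

Nor can $\eps$ be $0$, even with one player, a finite arena and an open objective. Let the player wait for as many rounds $m$ as she likes and then start an endless sequence of fair coin tosses. She wins if one of the first $m$ tosses is heads. She can win with any probability below $1$, but not with probability $1$. (So the optimal strategies for Borel objectives with Nature mentioned in the abstract of~\cite{BBL21} can only be $\eps$-optimal in general.) We do not know whether $\eps=0$ is possible in Theorem~\ref{thm:main} for finite arenas with $\omega$-regular payoffs.
\end{remark}

\appendix

\section{Complements on Section~\ref{sec:main}}

\subsection{Proofs of Lemmas~\ref{lem:sound} and~\ref{lem:phi}}\label{app:claims}

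\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Fix a winning strategy of Eve in $\Gamma(h,\tau)$. Each history $h'$ extending $h$ determines one run consistent with it, in which Adam's moves are the letters of $h'$ after $h$. Let $\tau(h')$ be the last claim of this run. If $h'$ is a player history, let $\sigma(h')$ be Eve's next move. Define $\sigma$ arbitrarily elsewhere.

Suppose that $\tau_i<+\infty$ and that Player $i$ deviates. At a player history $h'$ the outcome $o$ satisfies $i\in\Susp(\sigma(h'),o)$, so coordinate $i$ of the claim is unchanged. At a Nature history its mean does not increase. So along the play this coordinate is a supermartingale bounded below by $-1$. It converges almost surely, and its limit is at least $f_i$ because Eve wins the run. Fatou's lemma gives $\E_h^{\sigma_i',\sigma_{-i}}[f_i]\le\tau_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
(a) Secure claims are non-negative by Lemma~\ref{lem:sound}, and claims above $\one$ are secure. This gives the two bounds. Let $m=\min_{i\in S}(s_i-t_i)$. If $(t+r\one)|_S$ is secure, so is the larger claim $(s+(r-m)\one)|_S$. Hence $\varphi^S_h(s)\le\varphi^S_h(t)-m$.

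(b) The vector $t|_S$ lies above a secure claim.

(c) Fix $S$ and $r'>r+\eta|S|$, and let $\tau=(s+r'\one)|_S$. For an outcome $o$ let $T=S\cap\Susp(a,o)$, so that $\tau|_{\Susp(a,o)}=(s+r'\one)|_T$. This is a secure claim at $ho$. Indeed, that is clear if $T=\emptyset$. Otherwise $\ell(o)\le s$ on $T$, so
\[
\varphi^T_{ho}(s)\le\varphi^T_{ho}(\ell(o))\le r+\eta|T|<r',
\]
and (b) applies. The case $o=\varrho(a)$ shows that $\tau$ is a claim, and Eve secures it at $h$ by playing $a$. Thus $\varphi^S_h(s)\le r+\eta|S|$ for every $S$.

(d) Fix $S$ and $\theta>0$, and let $r_q=\varphi^S_{hq}(t^q)+\theta$. These numbers are bounded, and $(t^q+r_q\one)|_S$ is secure at $hq$. By playing these claims, Eve secures $(t+\sum_q p_h(q)r_q\one)|_S$ at $h$. Therefore $\varphi^S_h(t)\le\sum_q p_h(q)\varphi^S_{hq}(t^q)$. Now subtract $\eta|S|$ and maximize over $S$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:guide}}\label{app:guide}

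For $y\in\R^S$ with average $\bar y$, let $V_S(y)=\sum_{i\in S}(y_i-\bar y)^2$. This is a non-negative quadratic form, it is unchanged by adding a constant to all coordinates, and $V_S(y)\le\|y\|^2$. We apply it to longer vectors by ignoring the coordinates outside $S$.

\paragraph{Anchors.}
Let $\theta=e_{|h_0|}/3$. Choose a finite set $Z\subseteq[0,1]^n$ that is within $\theta$ of every point of $[0,1]^n$ in the maximum norm. For $z\in Z$ and $\emptyset\ne S\subseteq N$, call
\[
\alpha=\bigl(z+(\varphi^S_{h_0}(z)-\theta)\one\bigr)\big|_S
\]
an \emph{anchor}. By Lemma~\ref{lem:phi}(a) its coordinates are at least $-\theta$, so it is a claim. It is insecure at $h_0$, since $\varphi^S_{h_0}(\alpha)=\theta>0$. For each of the finitely many anchors, fix a winning strategy of Adam in $\Gamma(h_0,\alpha)$.

\paragraph{Certificates.}
A \emph{certificate} $P$ at $h$ consists of an anchor $\alpha$ and a finite run of $\Gamma(h_0,\alpha)$ that is consistent with Adam's strategy and ends in a configuration $(h,\tau)$, where $\tau$ has the same domain $S$ as $\alpha$. Define its penalty and its gauge by
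\[
\pen(P)=\gamma V_S(\tau-\alpha),\qquad c_P(t)=\min_{i\in S}(\tau_i-t_i)-\eta|S|-\pen(P).
\]
The claim $\tau$ is insecure at $h$, so $\varphi^S_h(\tau)\ge0$ by Lemma~\ref{lem:phi}(b). Lemma~\ref{lem:phi}(a) gives
\begin{equation}\label{eq:cert}
c_P(t)\le\psi_h(t)-\varphi^S_h(\tau)-\pen(P)\qquad\text{for all }t\in\R^n.
\end{equation}
Call $P$ \emph{sharp} if $\varphi^S_h(\tau)+\pen(P)<\eta$. In that case $V_S(\tau-\alpha)<\gamma^2$, so
\begin{equation}\label{eq:osc}
\max_{i\in S}(\tau_i-\alpha_i)-\min_{i\in S}(\tau_i-\alpha_i)<2\gamma .
\end{equation}
Also $-\eta<\min_{i\in S}\tau_i\le1$, by Lemma~\ref{lem:phi}(a). Hence the claims of the sharp certificates with a given anchor form a bounded subset of $\R^S$.

\paragraph{The guide.}
We select a finite set $\Sel_h$ of sharp certificates at each $h$. Let $\Sel_{h_0}$ consist of the anchors with their empty runs. These are sharp, as $\theta<\eta$. Given $\Sel_h$ and a child $h'$ of $h$, a \emph{candidate} at $h'$ is a certificate at $h'$ that extends a member of $\Sel_h$ by one round. For a fixed anchor, and $\tau$ in a bounded set, the map $\tau\mapsto c_P(t)$ is Lipschitz uniformly in $t$. So we can choose a finite set $\Sel_{h'}$ of sharp candidates such that the gauge of every sharp candidate is uniformly within $e_{|h'|}$ of the gauge of a selected one. The set $\Sel_{h'}$ may be empty. Put
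\[
g_h=\max\bigl(\{\psi_h-\eta\}\cup\{c_P\mid P\in\Sel_h\}\bigr).
\]
This is a gauge. By~\eqref{eq:cert}, the gauge of a candidate that is not sharp lies below $\psi_{h'}-\eta$. Therefore
\begin{equation}\label{eq:cand}
c_P\le g_{h'}+e_{|h'|}\qquad\text{for every candidate $P$ at $h'$.}
\end{equation}

\paragraph{Proof of (G1).}
The bounds $\psi_h-\eta\le g_h\le\psi_h$ follow from~\eqref{eq:cert}. Let $t\in[0,1]^n$, let $S$ attain the maximum in $\psi_{h_0}(t)$, and let $z\in Z$ be within $\theta$ of $t$. The member $P$ of $\Sel_{h_0}$ given by $z$ and $S$ satisfies
\[
c_P(t)\ge c_P(z)-\theta=\varphi^S_{h_0}(z)-\eta|S|-2\theta\ge\psi_{h_0}(t)-3\theta .
\]

\paragraph{Proof of (G2).}
We have $\psi_{ho}(\ell(o))\le\eta$ for all $o$, so $\psi_h(s)-\eta\le0$ by Lemma~\ref{lem:phi}(c). Now let $P\in\Sel_h$ have claim $\tau$ and domain $S$. Extend its run by letting Eve play $a$. Let $o$ be Adam's answer and $T=S\cap\Susp(a,o)$. The claim $\tau|_T$ is insecure at $ho$, so $T\ne\emptyset$ and $\varphi^T_{ho}(\tau)\ge0$. Since $\ell(o)\le s$ on $T$,
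\[
\min_{i\in S}(\tau_i-s_i)\le\min_{i\in T}(\tau_i-\ell_i(o)).
\]
If $T=S$, the extended run is a candidate with the same gauge as $P$. Then~\eqref{eq:cand} gives $c_P(s)\le c_P(\ell(o))\le e_{|h|+1}$. If $T\ne S$, then $|S|\ge|T|+1$, and Lemma~\ref{lem:phi}(a) gives
\[
c_P(s)\le\varphi^T_{ho}(\ell(o))-\eta|T|-\eta\le\psi_{ho}(\ell(o))-\eta\le g_{ho}(\ell(o))\le0 .
\]

\paragraph{Proof of (G3).}
Let $B$ be the right-hand side of (G3). Lemma~\ref{lem:phi}(d) gives $\psi_h(t)-\eta\le B$. Suppose that $c_P(t)>B$ for some $P\in\Sel_h$, with anchor $\alpha$, claim $\tau$ and domain $S$. For each child $hq$ define
\begin{align*}
r_q&=g_{hq}(t^q)+e_{|h|}-c_P(t)+\gamma V_S(\tau-\alpha+t^q-t)-\gamma V_S(\tau-\alpha),\\
\tau^q&=(\tau+t^q-t+r_q\one)|_S .
\end{align*}
The numbers $r_q$ are bounded, and they are chosen so that
\begin{equation}\label{eq:choice}
\min_{i\in S}(\tau^q_i-t^q_i)-\eta|S|-\gamma V_S(\tau^q-\alpha)=g_{hq}(t^q)+e_{|h|}.
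\end{equation}
We check that $(\tau^q)_q$ is a legal move for Eve. First, for $i\in S$,
\[
g_{hq}(t^q)\ge\psi_{hq}(t^q)-\eta\ge\varphi^{\{i\}}_{hq}(t^q)-2\eta\ge-t^q_i-2\eta .
\]
With~\eqref{eq:choice} this gives $\tau^q_i\ge-\eta$, so each $\tau^q$ is a claim. Second, the vectors $t^q-t$ have mean zero and $V_S$ is quadratic, so
\[
\sum_q p_h(q)\,r_q=\sum_q p_h(q)\bigl(g_{hq}(t^q)+\gamma V_S(t^q-t)\bigr)+e_{|h|}-c_P(t)\le B-c_P(t)<0 .
\]
Hence $\sum_q p_h(q)\tau^q\le\tau$.

Let $q$ be Adam's answer to this move. The extended run is a candidate $P'$ at $hq$, and~\eqref{eq:choice} says that $c_{P'}(t^q)=g_{hq}(t^q)+e_{|h|}$. This contradicts~\eqref{eq:cand}, because $e_{|h|}>e_{|h|+1}$.

\paragraph{Proof of (G4).}
Suppose that the inequality fails at infinitely many prefixes $h$ of $\pi$. At each of them some $P'\in\Sel_h$ has $c_{P'}(f(\pi))>4\gamma$. Infinitely many of these certificates have the same anchor $\alpha$, with domain $S$. So the selected certificates with anchor $\alpha$ at the prefixes of $\pi$, ordered by extension, form an infinite finitely branching tree. By K\"onig's lemma there is an infinite run $\rho$ of $\Gamma(h_0,\alpha)$ with play $\pi$ all of whose initial parts are selected. It is consistent with Adam's winning strategy.

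Consider one of the infinitely many prefixes $h$ that carry such a $P'$ with anchor $\alpha$. Let $\tau'$ be the claim of $P'$, and $\tau$ the claim of $\rho$ at $h$. Both certificates are sharp, so Lemma~\ref{lem:phi}(a) gives
\[
\min_{i\in S}(\tau_i'-\tau_i)\le\varphi^S_h(\tau)-\varphi^S_h(\tau')<\eta .
\]
By~\eqref{eq:osc}, the coordinates of $\tau'-\tau$ on $S$ differ from one another by less than $4\gamma$. Thus $\tau_i>\tau_i'-\eta-4\gamma$ for all $i\in S$. On the other hand, $c_{P'}(f(\pi))>4\gamma$ gives $\tau_i'>f_i(\pi)+4\gamma+\eta$ for all $i\in S$. So $\tau\ge f(\pi)$, the coordinates outside $S$ being infinite. This happens infinitely often along $\rho$, so Eve wins $\rho$, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:main}}\label{app:main}

Let $h_k$ denote the prefix with $k$ steps of the random play under $\Prob^*$.

\paragraph{One-step inequalities.}
Let $h$ be main, with $|h|=k$. By (G1), whether or not there is a restart at $h$,
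\begin{equation}\label{eq:restart}
g^-_h(t)\le g^+_h(t)+e_k\qquad\text{for all }t\in[0,1]^n .
\end{equation}
Next, assign a vector $t(h')\in[0,1]^n$ to each main child $h'$ of $h$, and let $t=\E^*[t(h_{k+1})\mid h]$. Then
\begin{equation}\label{eq:step}
g^+_h(t)\le\E^*\bigl[g^-_{h_{k+1}}(t(h_{k+1}))+\gamma\|t(h_{k+1})-t\|^2\bigm| h\bigr]+2e_k .
\end{equation}
At a Nature history this follows from (G3). At a player history the only main child is $ho_h$, and $t(ho_h)=t$. The vector $s=t+g^-_{ho_h}(t)\one$ lies in $L_{o_h}$, so $s+e_k\one$ is supported by a pair $(a,\ell)$ with $\ell(o)\in L_o$ for all $o$. By (G2), $g^+_h(s+e_k\one)\le e_k$. This reads $g^+_h(t)\le g^-_{ho_h}(t)+2e_k$, as required.

\paragraph{Finitely many restarts.}
For $t\in[0,1]^n$ let $Y_k(t)=g^+_{h_k}(t)-g^-_{h_k}(t)+e_k$, which is non-negative by~\eqref{eq:restart}. Applying~\eqref{eq:step} to the constant assignment $t$ gives
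\[
\E^*[Y_k(t)]\le\E^*[g^-_{h_{k+1}}(t)]-\E^*[g^-_{h_k}(t)]+3e_k .
\]
The gauges are bounded by $2$ on $[0,1]^n$, so $\sum_k\E^*[Y_k(t)]\le4+3\eta$.

If there is a restart at $h_k$, triggered by a point $t^*$, then (G1) for the new guide gives $Y_k(t^*)\ge\eta$. Fix a finite set $Z'\subseteq[0,1]^n$ within $\eta/4$ of every point of $[0,1]^n$ in the maximum norm. Since $Y_k$ is $2$-Lipschitz, $Y_k(z)\ge\eta/2$ for some $z\in Z'$. So the expected number of restarts is at most
\[
\frac2\eta\sum_{z\in Z'}\sum_k\E^*[Y_k(z)]<\infty .
\]

\paragraph{The bound.}
Let $\pi$ be a play along which there are finitely many restarts. From some point on, the gauges $g^-_{h_k}$ belong to a single guide and satisfy $g^-_{h_k}>\psi_{h_k}-\eta$ on $[0,1]^n$. By (G4), $g^-_{h_k}(f(\pi))\le4\gamma$ for all large $k$. By L\'evy's theorem $u(h_k)\to f(\pi)$ almost surely, and gauges are $1$-Lipschitz. So the bounded process $X_k=g^-_{h_k}(u(h_k))$ satisfies $\limsup_kX_k\le4\gamma$ almost surely.

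Let $h$ be main. Chain~\eqref{eq:restart} and~\eqref{eq:step}, with the assignment $u$, from step $|h|$ to step $m$. This gives
\[
g^-_h(u(h))\le\E^*[X_m\mid h]+\gamma\sum_{k=|h|}^{m-1}\E^*\bigl[\|u(h_{k+1})-u(h_k)\|^2\bigm|h\bigr]+3\eta .
\]
The increments of the martingale $u(h_k)$ are orthogonal, so the sum equals $\E^*[\|u(h_m)-u(h)\|^2\mid h]$, which is at most $n$. Letting $m\to\infty$ and using the reverse Fatou lemma, we obtain
\[
g^-_h(u(h))\le4\gamma+n\gamma+3\eta\le(n+7)\gamma . \tag*{\qed}
\]

\section{Complements on Section~\ref{sec:appl}}

\subsection{Proofs of Corollary~\ref{cor:det} and Theorem~\ref{thm:char}}\label{app:cor}

In a deterministic arena, a deterministic profile $\sigma$ produces a single play $\pi$. Any play that Player $i$ can bring about against $\sigma_{-i}$ is produced by a deterministic deviation. So $\sigma$ is an $\eps$-equilibrium if and only if every such play $\pi'$ satisfies $f_i(\pi')\le f_i(\pi)+\eps$, for every $i$. In particular:
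\begin{quote}
$(\ast)$ If $f$ has finite range and $\eps$ is smaller than every gap between two values of any $f_i$, then a deterministic $\eps$-equilibrium is a Nash equilibrium.
\end{quote}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
Merge the Nature states that lead to the same state. The arena stays locally Nash-solvable, and all its strategies are now state strategies. Against given deterministic state strategies, a deviator can bring about the same sequences of states in both arenas. So item~1 follows from Theorem~\ref{thm:main}, and item~2 from $(\ast)$.

For item~3 we use the suspect game of~\cite{BBMU15}. Let $t$ be the payoff of an equilibrium given by item~2, and identify outcomes with next states. Consider the finite turn-based game on triples $(q,S,\beta)$, starting from $(q_0,N,\mathsf{true})$. Eve picks a profile $a$ and Adam picks an outcome $q'$. The set $S$ is intersected with $\Susp(a,q')$, and $\beta$ becomes false for good if $q'$ is not the outcome of $a$. Eve wins if both of the following hold: $f=t$ in case $\beta$ stays true, and $f_i\le t_i$ for each $i$ that stays in $S$ forever.

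By the observation above, Eve's winning strategies correspond exactly to the Nash equilibria with payoff $t$ in deterministic state strategies. So she wins. The winning condition is $\omega$-regular, hence she wins with finite memory~\cite{BL69}. The resulting automaton needs to read only the states, since it can update $S$ and $\beta$ from its own output.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Item~1 implies item~2 by Theorem~\ref{thm:main}, and item~2 implies item~3 by $(\ast)$. Assume item~3. Let $\F\in\mathcal I$ and let $\ell$ be a valuation with finite range, rescaled into $[0,1]^n$. Use $\F$ at $q_0$, and let each outcome $o$ lead to an absorbing state with payoff $\ell(o)$. An absorbing state is obtained from $\F$ by merging all outcomes, so this game is built on $\mathcal I$. The first action profile of a deterministic Nash equilibrium of this game is a Nash equilibrium for $\ell$.
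\end{proof}

\subsection{Proof of Theorem~\ref{thm:color}}\label{app:color}

The cycle $s_1s_2$ below is the game of Solan and Vieille~\cite{SV03}, and the choice of an entry into a cycle is in the spirit of~\cite{BGMOV18}. There are three absorbing states $x,y,w$.
\begin{itemize}
\item At $s_1$, Player 1 exits to $x$ or moves to $s_2$.
\item At $s_2$, Player 2 exits to $y$ or moves to $s_1$.
\item At $r$, Player 2 exits to $w$ or moves to $s_2$.
\item At $q_0$, Player 3 picks a target in $\{s_1,r\}$ and a date $k\ge1$. The play reaches the target after exactly $k$ rounds, through states that offer no choice.
\end{itemize}
An edge into an absorbing state is colored by that state, and all other edges have a fourth color. Up to division by $3$, the payoffs are
\[
x:(1,3,0),\qquad y:(0,1,2),\qquad w:(0,2,1),\qquad\text{no exit}:(2,0,2).
\]
Before absorption, a color strategy depends only on the date and the current state. Suppose that a profile of color strategies is a Nash equilibrium, and consider its play.

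\emph{There is no exit.} The play visits $s_2$, where Player 2 gains by exiting.

\emph{The play ends in $y$.} It entered $s_2$ from $s_1$ or from $r$. In the first case Player 1 gains by exiting to $x$. In the second case Player 2 gains by exiting to $w$.

\emph{The play exits to $x$ at date $k$.} Player 1 would gain by never exiting, unless Player 2 exits from $s_2$ at some date $l>k$. But then Player 3 gains by reaching $r$ at date $l-1$, which leads to $w$ or $y$.

\emph{The play exits to $w$ at date $k$.} Player 2 would gain by never exiting if Player 1 exited from $s_1$ at one of the dates $k+2,k+4,\dots$. So Player 1 exits at none of them. But then Player 3 gains by reaching $s_1$ at date $k+2$, which leads to $y$ or to no exit.

Every case is contradictory. \qed

\subsection{Proof of Theorem~\ref{thm:hidden}}\label{app:hidden}

The states are $s_1$, which is initial, $s_2$, and the absorbing states $x_1,y_1,x_2,y_2$. At $s_j$, Player $j$ chooses to wait or to go, and simultaneously the other player chooses $x$ or $y$.
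\begin{itemize}
\item If Player $j$ waits, the next state is $s_{3-j}$.
\item If she goes and the other player chose $x$, the next state is $x_j$ with probability $1/2$, and $s_{3-j}$ otherwise.
\item If she goes and the other player chose $y$, the next state is $y_j$ with probability $99/100$, and $s_{3-j}$ otherwise.
\end{itemize}
Both local interactions are copies of $\F_2$. Up to division by $36$, the payoffs are
\[
x_1:(36,0),\qquad y_1:(12,10),\qquad x_2:(0,12),\qquad y_2:(10,26),\qquad\text{no absorption}:(0,0).
\]
We work with these unscaled payoffs, and show that there is no $10^{-10}$-equilibrium in deterministic state strategies. Suppose there is one.

Before absorption there is a single sequence of states of each length. So the profile is just a sequence of action profiles, played at $s_1$ on even dates and at $s_2$ on odd dates. A date is an \emph{attempt}, of type $x_j$ or $y_j$, if Player $j$ goes. The \emph{value} of a date is the expected payoff vector given that the play is not yet absorbed at that date. Its \emph{continuation} $c\in[0,36]\times[0,26]$ is the value of the next date. Equivalently, $c$ is the value of the next attempt, or $(0,0)$ if there is none.

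Call a date \emph{early} if at most four attempts precede it. An early date is reached with probability at least $10^{-8}$. Changing an action at that date alone leaves the continuation unchanged, so it cannot raise the deviator's value at that date by more than $1/100$. This gives the last column of the following table.
\[
\begin{array}{l|l|l}
\text{date}&\text{value}&\text{constraint if the date is early}\\\hline
\text{wait at }s_1&c&c_1>11\\
x_1&(18+c_1/2,\ c_2/2)\in[18,36]\times[0,13]&c_2>19\\
y_1&\text{in }[11.88,12.24]\times[9.9,10.16]&c_1<13\text{ and }c_2<21\\
\text{wait at }s_2&c&c_2>11\\
x_2&(c_1/2,\ 6+c_2/2)\in[0,18]\times[6,19]&c_1>19\text{ and }c_2<12.5\\
y_2&\text{in }[9.9,10.26]\times[25.74,26]&c_1<21
\end{array}
\]
In detail, the six rows come from the following comparisons, each valid up to $1/100$.
\begin{itemize}
\item Waiting at $s_1$ requires $c_1\ge11.88$, since Player 1 could go.
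\item An attempt $x_1$ requires $c_2/2\ge9.9$, since Player 2 could choose $y$.
\item An attempt $y_1$ requires $c_1\le12.24$ and $c_2/2\le10.16$, since Player 1 could wait and Player 2 could choose $x$.
\item Waiting at $s_2$ requires $c_2\ge\min(25.74,\ 6+c_2/2)$, since Player 2 could go.
\item An attempt $x_2$ requires $c_1/2\ge9.9$ and $c_2\le6+c_2/2$, since Player 1 could choose $y$ and Player 2 could wait.
\item An attempt $y_2$ requires $c_1/2\le10.26$, since Player 1 could choose $x$.
\end{itemize}
We draw four consequences.
\begin{enumerate}
\item[(i)] \emph{An early attempt $x_1$ is the first attempt.} As $c_2>19$, the next attempt is $y_2$. So the value $v$ of this $x_1$ has $v_1>22$ and $12.8<v_2\le13$. The previous attempt, if there were one, would have continuation $v$, and each of the four types of attempt forbids this.
\item[(ii)] \emph{After an early attempt $x_2$, the next attempt is $x_1$.} Indeed, $c_1>19$.
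\item[(iii)] \emph{The date before an early attempt $y_2$ is an attempt $x_1$.} Its continuation has $c_1\le10.26$ and $c_2\ge25.74$, which excludes waiting and $y_1$.
\item[(iv)] \emph{The date before an early attempt $y_1$, if there is one, is an attempt $y_2$.} Its continuation has $c_2\le10.16$ and $c_1\le12.24$, which excludes waiting and $x_2$.
\end{enumerate}
Suppose there is a fourth attempt. Whatever its type, (ii)--(iv) show that one of the attempts numbered $2$ to $5$ has type $x_1$. These attempts are early, so this contradicts (i). Hence there are at most three attempts, and all dates are early. After the last attempt, or from the start if there is none, Player 1 waits at $s_1$ with continuation $(0,0)$. This contradicts the first row of the table. \qed

\end{document}
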